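\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\kbar}{\overline{k}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}

\title{A Short Analysis of Learning Erd\H{o}s-R\'enyi Graphs \\ via Edge Detecting Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the recovery of a hidden graph from non-adaptive tests, each of which reports whether a set of nodes contains an edge. The main theorem of Li, Fresacher, and Scarlett states that an Erd\H{o}s-R\'enyi graph with $n$ nodes and $\kbar=\Theta(n^{2\theta})$ expected edges is recovered by the DD decoder from about $2\max\{\theta,1-\theta\}e\,\kbar\log n$ random tests. We give a short, self-contained proof with the same constant for every $\theta\in(0,1)$. It rests on one estimate for a single test, proved by adding edges one at a time, and one application of Markov's inequality to a sum of squared degrees. The same estimate yields their bound for the COMP decoder and their converse for Bernoulli designs. All three bounds extend, with unchanged constants, to arbitrary graphs with $k=\Theta(n^{2\theta})$ edges and maximum degree $o(\sqrt{k})$.
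\end{abstract}

\section{Introduction}

Many networks can be observed only indirectly. In the model of \emph{edge detecting queries}, the learner picks a set of nodes and is told only whether it contains both ends of some edge. For instance, the nodes may be chemicals, with an experiment showing whether anything in a mixture reacts \cite{Bou05}.

When all tests are fixed in advance, graphs with $n$ nodes and $k$ edges need $\Omega(\min\{k^2\log n,n^2\})$ tests in the worst case \cite{Aba19}. Li, Fresacher, and Scarlett \cite{LFS19} showed that random graphs are far easier: $O(\kbar\log n)$ tests suffice, where $\kbar$ is the expected number of edges. Their best bound on the number of tests is for the DD decoder, and its constant is optimal among Bernoulli designs once $\kbar=\Omega(n)$. This paper gives a short proof of that bound and of its optimality.

\subsection{Related Work}

The problem is a constrained form of group testing, surveyed in \cite{Ald19}, and its adaptive version was essentially settled by Johann \cite{Joh02}. The COMP, DD, and SSS decoders come from group testing \cite{Cha11,Ald14}, and were carried over to graphs in \cite{LFS19}. The analysis there first finds the probability of a positive test by inclusion-exclusion and subgraph counting. For DD, it then tracks two kinds of false candidate edges over three ranges of sparsity, and applies a conditioning lemma for multinomial distributions.

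Austhof, Reyzin, and Tani \cite{ART25} adapted this approach to hypergraphs; for graphs, their constant for DD is larger than that of \cite{LFS19}. Ta and Scarlett \cite{TS25} and Ta \cite{Ta26} kept the $O(\kbar\log n)$ test count while reducing the decoding time, eventually to $O(\kbar\log n)$. They use different test designs and do not pursue sharp constants.

Several of our ingredients have earlier sources. The first bound in Lemma~\ref{lem:one} is an elementary relative of the inequalities of Harris \cite{Har60} and of Janson, {\L}uczak, and Ruci\'nski \cite{JLR90}, and treating one edge at a time follows Boppana and Spencer \cite{BS89}. Conditioning on the negative tests to study DD, and using masked items to defeat SSS, are ideas of \cite{Ald14} that also appear in \cite{LFS19}. We prove everything that we use from these sources.

\subsection{Contributions}

We prove the DD theorem of \cite{LFS19}, together with the accompanying COMP and SSS theorems, with their original constants and range of parameters. The statements are theirs; the simplifications are as follows:
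\begin{itemize}
\item A single estimate, valid for every graph, gives the probability that a test covers a specified edge and no other. We apply it to the true graph, to that graph with one or two pairs added, and to the decoder's graph of candidate edges.
\item A single statistic, the sum of the squared degrees of the false candidates, controls both their number and their maximum degree. No case distinction on the sparsity is needed.
\item The number of positive tests is averaged out exactly. The analysis of DD then needs neither its concentration nor its mean.
\end{itemize}
The proofs also apply to deterministic graphs of small maximum degree (Appendix~\ref{app:general}), and they avoid a counting step in \cite{LFS19} that appears to leave a gap for intermediate sparsities (Appendix~\ref{app:compare}). We do not revisit the counting converse or the separate sublinear-time scheme of \cite{LFS19}.

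\section{Setup} \label{sec:setup}

We identify a graph on $\{1,\dotsc,n\}$ with its set of edges, and write $|F|$ for the number of edges of a graph $F$ and $d(F)$ for its maximum degree. The hidden graph $E$ contains each pair independently with probability $q$, and we set $k=|E|$ and $\kbar=q\binom n2$.

A test is a set $\Lc$ of nodes. It \emph{covers} a pair $f$ if $f\subseteq\Lc$, and it is \emph{positive} if it covers an edge of $E$ and \emph{negative} otherwise. A decoder sees $t$ tests and their outcomes, and outputs a graph $\widehat E$. Its error probability $\pe=\PP[\widehat E\neq E]$ is over both the graph and the tests. Logarithms are natural, and limits are as $n\to\infty$.

\subsection{Sparsity Level}

As in \cite{LFS19}, we fix $\theta\in(0,1)$ and take $q=\Theta(n^{-2(1-\theta)})$, so that $\kbar=\Theta(n^{2\theta})$.

\subsection{Bernoulli Random Testing}

The tests are independent of each other and of $E$. Each contains each node independently with probability $p=\sqrt{2\nu/(qn^2)}$, for a constant $\nu>0$. Thus $\kbar p^2\to\nu$.

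We say that a test \emph{isolates $f$ in $F$} if $f$ is the only edge of $F$ that it covers. For a fixed graph $F$, an edge $f\in F$, and one random test $\Lc$, define
\begin{equation}
u(F)=\PP[\Lc\text{ covers no edge of }F],\qquad \sigma(f,F)=\PP[\Lc\text{ isolates }f\text{ in }F].
\end{equation}
The following lemma says that these are nearly what they would be if distinct edges were covered independently.

\begin{lemma} \label{lem:one}
For any $p\in[0,1]$, any graph $F$ with $d(F)\le d$, and any $f\in F$,
\begin{gather}
0\le u(F)-(1-p^2)^{|F|}\le 2dp, \label{eq:u}\\
\big|\sigma(f,F)-p^2(1-p^2)^{|F|-1}\big|\le 2dp^3. \label{eq:sigma}
\end{gather}
\end{lemma}

\subsection{Typical Graphs}

Let $\epsilon=1/\log n$, and define
\begin{equation}
\Tc(\epsilon)=\Big\{F \,:\, \big||F|-\kbar\big|\le\epsilon\kbar,\ \ d(F)\le\epsilon\sqrt{\kbar}\Big\}.
\end{equation}

\begin{lemma} \label{lem:typical}
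$\PP[E\in\Tc(\epsilon)]\to1$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. To leave room for adding edges to $E$, let $\smin$ and $\smax$ be the smallest and largest values of $\sigma(f,F)$ over all $F\in\Tc(2\epsilon)$ and $f\in F$. Uniformly over such $F$, we have $|F|p^2\to\nu$ and $d(F)p\to0$, so \eqref{eq:sigma} gives
\begin{equation}
\smin=\frac{\nu e^{-\nu}+o(1)}{\kbar},\qquad \smax=\frac{\nu e^{-\nu}+o(1)}{\kbar}. \label{eq:key}
\end{equation}

\section{Algorithmic Upper Bounds}

\subsection{COMP Algorithm}

Let $\PE$, the graph of \emph{possible edges}, consist of the pairs that no negative test covers. Then $E\subseteq\PE$. The COMP decoder outputs $\PE$.

\begin{theorem}[{\cite[Thm.~2]{LFS19}}] \label{thm:comp}
In the setting of Section~\ref{sec:setup}, take $\nu=1$ and fix $\eta>0$. The COMP decoder has $\pe\to0$ if
\begin{equation}
t\ge(1+\eta)\,2e\,\kbar\log n.
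\end{equation}
\end{theorem}
\begin{proof}
A non-edge $f$ is eliminated by any test that isolates it in $E\cup\{f\}$, so \eqref{eq:key} and a union bound suffice. See Appendix~\ref{app:comp}.
\end{proof}

\subsection{DD Algorithm}

The DD decoder first computes $\PE$, and then outputs the pairs that some positive test isolates in $\PE$. A positive test covers a true edge, and all true edges lie in $\PE$, so every pair that DD outputs is a true edge. It can fail only by missing one. The following is the main theorem.

\begin{theorem}[{\cite[Thm.~3]{LFS19}}] \label{thm:dd}
In the setting of Section~\ref{sec:setup}, take $\nu=1$ and fix $\eta>0$. The DD decoder has $\pe\to0$ if
\begin{equation}
t\ge(1+\eta)\,2\max\{\theta,1-\theta\}\,e\,\kbar\log n. \label{eq:dd}
\end{equation}
\end{theorem}
\begin{proof}
We show that $\PE\in\Tc(2\epsilon)$ with high probability, and then apply \eqref{eq:key} to $\PE$ itself. See Appendix~\ref{app:dd}.
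\end{proof}

\section{SSS Algorithm Lower Bound}

The SSS decoder outputs a graph with the fewest edges among those consistent with the outcomes. The posterior probability of a consistent graph $F$ is proportional to $(q/(1-q))^{|F|}$, so for $q<\frac12$ no decoder has a smaller error probability. The next theorem therefore shows that \eqref{eq:dd} has the best constant among Bernoulli designs when $\theta\ge\frac12$.

\begin{theorem}[{\cite[Thm.~4]{LFS19}}] \label{thm:sss}
In the setting of Section~\ref{sec:setup}, take any $\nu>0$ and fix $\eta\in(0,1)$. The SSS decoder has $\pe\to1$ if
\begin{equation}
t\le(1-\eta)\,2\theta e\,\kbar\log n. \label{eq:sss}
\end{equation}
\end{theorem}
\begin{proof}
SSS fails unless every edge is isolated in $E$ by some test, which is a coupon collector problem with probabilities given by \eqref{eq:key}. See Appendix~\ref{app:sss}.
\end{proof}

\section{Conclusion}

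The guarantees for COMP and DD, and the converse for Bernoulli designs, all follow from the probability that one test isolates one edge. The randomness of the graph serves only to control its size and maximum degree. It would be interesting to see whether a similar analysis improves the known DD constant for hypergraphs \cite{ART25}.

\appendices

\section{Proofs of Lemmas~\ref{lem:one} and \ref{lem:typical} (Single Tests and Typicality)} \label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $F'=F\setminus\{f\}$. Conditioned on covering $f$, a test has the law of $\Lc\cup f$. Hence
\begin{equation}
\sigma(f,F)=p^2\,\PP[\Lc\cup f\text{ covers no edge of }F'].
\end{equation}
If $\Lc\cup f$ covers no edge of $F'$, then neither does $\Lc$. If $\Lc$ covers none but $\Lc\cup f$ does, then $\Lc$ contains one of the at most $2d$ neighbors of the ends of $f$, which has probability at most $2dp$. Therefore
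\begin{equation}
p^2\big(u(F')-2dp\big)\le\sigma(f,F)\le p^2u(F'). \label{eq:step}
\end{equation}
Since $u(F)=u(F')-\sigma(f,F)$, it follows that
\begin{equation}
(1-p^2)\,u(F')\le u(F)\le(1-p^2)\,u(F')+p^2\cdot2dp.
\end{equation}
Starting from $u(\emptyset)=1$, induction on $|F|$ gives \eqref{eq:u}, because $(1-p^2)\cdot2dp+p^2\cdot2dp=2dp$. Substituting \eqref{eq:u} for $F'$ into \eqref{eq:step} gives \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Chebyshev's inequality gives $\PP[|k-\kbar|>\epsilon\kbar]\le1/(\epsilon^2\kbar)\to0$. With $s=\lceil\epsilon\sqrt{\kbar}\rceil$, a union bound over stars with $s$ edges gives
\begin{equation}
\PP[d(E)\ge s]\le n\binom ns q^s\le n\Big(\frac{enq}{s}\Big)^s\to0,
\end{equation}
since $nq/s=O(n^{\theta-1}\log n)\to0$ and $s/\log n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:comp} (COMP Upper Bound)} \label{app:comp}

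In this appendix and the next two, we take $n$ large and fix $E\in\Tc(\epsilon)$, so that probabilities refer to the tests alone. All bounds are uniform in $E$, and Lemma~\ref{lem:typical} transfers them to the random graph. Write
\begin{equation}
B=\PE\setminus E,\qquad \rho=e^{-t\smin}.
\end{equation}

Let $S$ be a set of one or two non-edges, so that $E\cup S\in\Tc(2\epsilon)$. A test that isolates some $f\in S$ in $E\cup S$ is negative, and hence excludes $f$ from $B$. For a single test these $|S|$ events are disjoint, and each has probability at least $\smin$. By the independence of the tests,
\begin{equation}
\PP[S\subseteq B]\le(1-|S|\smin)^t\le\rho^{|S|}. \label{eq:survive}
\end{equation}

COMP fails only if $B\ne\emptyset$, which by \eqref{eq:survive} has probability at most $n^2\rho$. For $\nu=1$ and $t\ge(1+\eta)2e\kbar\log n$, \eqref{eq:key} gives $\rho\le n^{-2(1+\eta)+o(1)}$, so $n^2\rho\to0$. \hfill$\square$

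\section{Proof of Theorem~\ref{thm:dd} (DD Upper Bound)} \label{app:dd}

\subsection{First Step}

Let $W=\sum_v\deg_B(v)^2$. This counts the triples $(v,x,y)$ with $\{v,x\},\{v,y\}\in B$. Applying \eqref{eq:survive} to the triples with $x=y$ and to those with $x\neq y$ gives $\EE[W]\le n^2\rho+n^3\rho^2$.

If $W\le\epsilon^2\kbar$, then $|B|\le W\le\epsilon\kbar$ and $d(B)\le\sqrt W\le\epsilon\sqrt{\kbar}$, so that $\PE=E\cup B\in\Tc(2\epsilon)$. By Markov's inequality,
\begin{equation}
\PP[\PE\notin\Tc(2\epsilon)]\le\frac{n^2\rho\,(1+n\rho)}{\epsilon^2\kbar}. \label{eq:first}
\end{equation}

\subsection{Second Step}

Fix $f\in E$. Let $r$ be the probability that a test is positive, so that $r\ge\sigma(f,E)\ge\smin>0$, and let $T\sim\mathrm{Binomial}(t,r)$ be the number of positive tests.

Condition on all the outcomes and on the node sets of the negative tests. This determines $T$ and $\PE$. The $T$ positive tests remain independent, each distributed as a Bernoulli test conditioned on being positive.

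Suppose that the value $F$ taken by $\PE$ lies in $\Tc(2\epsilon)$. Any set that isolates $f$ in $F$ covers the true edge $f$, and so is positive. Thus each positive test isolates $f$ in $F$ with conditional probability $\sigma(f,F)/r\ge\smin/r$, and DD misses $f$ with conditional probability at most $(1-\smin/r)^T$. Averaging with the identity $\EE[z^T]=(1-r+rz)^t$, we obtain
\begin{equation}
\PP[\PE\in\Tc(2\epsilon)\text{ and DD misses }f]\le\EE\Big[\Big(1-\frac{\smin}{r}\Big)^T\Big]=(1-\smin)^t\le\rho. \label{eq:second}
\end{equation}

\subsection{Combining the Steps}

By \eqref{eq:first} and a union bound over $f\in E$ in \eqref{eq:second},
\begin{equation}
\PP[\widehat E\ne E]\le\frac{n^2\rho\,(1+n\rho)}{\epsilon^2\kbar}+k\rho. \label{eq:total}
\end{equation}
Let $\mu=\max\{\theta,1-\theta\}\ge\frac12$. For $\nu=1$, \eqref{eq:key} and \eqref{eq:dd} give $\rho\le n^{-2\mu-\eta/2}$ for large $n$. In particular, $n\rho\le1$. Both $n^2/\kbar$ and $k$ are $O(n^{2\mu})$, so the right side of \eqref{eq:total} is $O(n^{-\eta/2}\log^2n)$, which tends to zero. \hfill$\square$

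\section{Proof of Theorem~\ref{thm:sss} (SSS Lower Bound)} \label{app:sss}

Call $f\in E$ \emph{masked} if no test isolates it in $E$, and let $Z$ be the number of masked edges. Deleting a masked edge changes no outcome and gives a smaller graph, so SSS succeeds only if $Z=0$.

Write $\sigma_f=\sigma(f,E)$, so that $f$ is masked with probability $(1-\sigma_f)^t$. A test isolates at most one edge, so distinct edges $f$ and $g$ are both masked with probability
\begin{equation}
(1-\sigma_f-\sigma_g)^t\le(1-\sigma_f)^t(1-\sigma_g)^t.
\end{equation}
Hence $\mathrm{Var}[Z]\le\EE[Z]$, and Chebyshev's inequality gives $\PP[Z=0]\le1/\EE[Z]$. Finally, \eqref{eq:key}, \eqref{eq:sss}, and $\nu e^{-\nu}\le1/e$ give
\begin{equation}
\EE[Z]\ge k(1-\smax)^t\ge k\exp\Big(-\frac{(1+o(1))\,t}{e\kbar}\Big)\ge n^{2\theta\eta-o(1)}\to\infty. \label{eq:EZ}
\end{equation}
This proves the theorem. \hfill$\square$

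\emph{Remark.} The conclusion persists if $\nu$ varies with $n$. Let $\pi=\sum_f\sigma_f$ be the probability that a test covers exactly one edge. By convexity, $\EE[Z]\ge k(1-\pi/k)^t$, so it suffices to show that $\pi\le1/e+o(1)$. If $\kbar p^2\le3$, then \eqref{eq:sigma} gives $\pi\le kp^2(1-p^2)^{k-1}+o(1)\le(1-1/k)^{k-1}+o(1)$. Otherwise, bound $\pi$ by the probability of covering at most one edge. That probability is non-increasing in $p$, and by Lemma~\ref{lem:one} it equals $4e^{-3}+o(1)<1/e$ when $\kbar p^2=3$.

\section{Graphs with Bounded Size and Degree} \label{app:general}

Consider any deterministic sequence of graphs with $k=\Theta(n^{2\theta})$ edges and maximum degree $d=o(\sqrt k)$, tested with $p=\sqrt{\nu/k}$. Set $\kbar=k$ and $\epsilon=\max\{1/\log n,\,d/\sqrt k\}$, so that $E\in\Tc(\epsilon)$. The derivation of \eqref{eq:key} and Appendices~\ref{app:comp}--\ref{app:sss} use only that $1/\log n\le\epsilon\to0$. Theorems~\ref{thm:comp}--\ref{thm:sss} therefore hold for these graphs with the same constants, with $\pe$ taken over the tests alone.

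For this class, \cite[App.~H]{LFS19} gives weaker constants, and leaves open whether $d=o(\sqrt k)$ forces the probability of a positive test to approach $1-e^{-\nu}$. By \eqref{eq:u}, it does.

\section{Comparison with the Earlier Analysis of DD} \label{app:compare}

In the arXiv version of \cite[App.~D]{LFS19}, the degrees in $B$ are controlled by showing that only $o(\sqrt k)$ pairs of $B$ share a node with a true edge. The first moment calculation there takes the number of non-edges sharing a node with a true edge to be at most $2kd$, where $d$ is the maximum degree. However, every non-isolated node lies in at least $n-1-d$ non-edges, so this number is typically of order $n\min\{k,n\}$. With that count, the calculation requires about $\min\{1+\theta,2-\theta\}\,e\,\kbar\log n$ tests, which exceeds the threshold in \eqref{eq:dd} when $\frac13<\theta<\frac23$.

The theorem itself is unaffected. Its second step needs a bound of $o(\sqrt k)$ only at each node separately, and the statistic $W$ in Appendix~\ref{app:dd} supplies this for every $\theta$.

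\end{document}
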